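# A sharp diffusion threshold for stable periodic patterns in the FitzHugh–Nagumo model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turing's criterion decides when a uniform state loses stability, but not whether a stable pattern exists. We answer the second question for the FitzHugh–Nagumo model in one dimension, without small parameters. Below an explicit inhibitor diffusivity, every periodic pattern is unstable, for every value of the bias $a$. Above it, patterns of uncountably many wavelengths are spectrally stable on the whole line for an open set of $a$, provided the inhibitor is not too slow. For bistable kinetics the threshold lies strictly below Turing's. We also prove that the Turing branch connects the two Turing points.

**Keywords:** FitzHugh–Nagumo; Turing patterns; Spectral stability; Bifurcation analysis; Variational methods

## I. Introduction

Spatial patterns are usually located by following an instability of a uniform state. Far from onset this method can fail in two ways: the bifurcating patterns may be unstable, and stable patterns may exist where no such instability occurs. Here we find the exact threshold for stable patterns in the diffusively coupled FitzHugh–Nagumo (FHN) model,

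$$u_t=D_uu_{xx}-u^3+u-v,\qquad v_t=D_vv_{xx}+\varepsilon(u-bv+a),\tag{1}$$

with $b,\varepsilon,D_u,D_v>0$ and $x\in\mathbb R$.

### A. Earlier work on FHN patterns

The review of Cebrián-Lacasa *et al.* [1] locates the Turing points $\mathrm T_\pm$ of Eq. (1) and ties pattern formation to $D_v>D_u$. From simulations at one choice of $(b,\varepsilon,D_u,D_v)$, it suggests that a subcritical branch runs from $\mathrm T_+$ to $\mathrm T_-$ and that stable patterns coexist with uniform states. Parra-Rivas *et al.* [2] continued this study with weakly nonlinear analysis and numerical continuation.

Rigorous results cover particular regimes. Energy minimizers give stable states on bounded domains [3]. Periodicity of minimizers is known for related energies with thin interfaces [4] or symmetric wells [5], and in the sharp-interface limit [6].

The closest result is due to Chen and Séré [7]. For $a=0$, $b>1$ and $\varepsilon b^2>1$, they construct stable states with finitely many fronts when the uniform states are spatial saddle-foci and $D_v<\varepsilon b^2D_u$. The number $\delta_*$ below is, for $b>1$, the lower edge of their saddle-focus range. Van den Berg and Vandervorst [8] found a threshold of the same kind for a fourth-order gradient equation.

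What is new here is that $\delta_*$ cannot be lowered by any choice of $a$, and that stable periodic patterns exist throughout the range above it.

### B. Main result

A *pattern* is a nonconstant periodic steady state. It is *stable* if the spectrum of the linearization on $L^2(\mathbb R)^2$ lies in $\{\operatorname{Re}\sigma<0\}\cup\{0\}$, which excludes Eckhaus and oscillatory instabilities. It is *diffusively stable* if, in addition, $0$ is an algebraically simple co-periodic eigenvalue and $\operatorname{Re}\sigma\le-c\xi^2$ for all eigenvalues with Bloch exponent $\xi$ in the first Brillouin zone. Define

$$\delta=\frac{D_v}{\varepsilon D_u},\qquad 
\delta_*(b)=\begin{cases}\big(1+\sqrt{1-b}\big)^2,&b\le1,\\[4pt] \dfrac{b^2}{\big(1+\sqrt{2(b-1)}\big)^2},&b>1,\end{cases}\tag{2}$$

$$\Lambda=\min\left\{1,\ \inf_{y>0}\left[\frac{y^2}{3}+\frac{\arctan\big(y\sqrt{\delta/b}\big)}{y\sqrt{b\delta}}\right]\right\}\le\min\{1,1/b\}.\tag{3}$$

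**Theorem.**

1. *If $\delta\le\delta_*(b)$, then for all $a$ and $\varepsilon$ every pattern has a real positive eigenvalue. The same holds for every nonconstant steady state on an interval with Neumann conditions.*
2. *There is an open set $\mathcal P$ of triples $(a,b,\delta)$ at which patterns of uncountably many wavelengths exist and are stable whenever $\varepsilon b>\Lambda$. It contains $(0,b,\delta)$ for every $\delta>\delta_*(b)$. It also contains every triple at which some periodic profile has lower energy (6) than all uniform states.*
3. *On an open dense subset of $\mathcal P$, there is a pattern that is diffusively stable whenever $\varepsilon b>\Lambda$.*

Thus, when $\varepsilon b>\Lambda$, **Eq. (1) has a stable pattern for some $a$ if and only if $D_v>\varepsilon\,\delta_*(b)\,D_u$.**

Two known ideas enter the proof. The first is the factorization of the FHN operator into positive operators [9,10], together with the instability principle for cooperative systems [11]. These need an amplitude bound, which we prove for all $a$. The second is Taimanov's minimization over planar regions for magnetic flows [12,13]. We show that it applies to Eq. (1), and we construct a barrier that makes it work down to $\delta_*$.

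### C. Outline

Section II sets up the stationary and eigenvalue problems. Section III proves part 1, and Secs. IV and V prove parts 2 and 3. Section VI treats the Turing branch and the parameters simulated in [1].

## II. Stationary solutions and their linearization

### A. Stationary solutions

Measure $x$ in units of $\sqrt{D_u}$, subtract $a/b$ from $v$, and put $h=-a/b$. Then

$$u_t=u_{xx}+u-u^3-v+h,\qquad \varepsilon^{-1}v_t=\delta v_{xx}+u-bv.$$

Steady states satisfy $v=Ku$ and

$$Lu+u^3=h,\qquad K=(b-\delta\partial_x^2)^{-1},\qquad L=-\partial_x^2-1+K.\tag{4}$$

With $s=\delta^{-1/2}$, $\nu=s(bs-1)$ and $r=1+bs^2-2s$, the symbol of $L$ is

$$L(k)=M(k)-r,\qquad M(k)=\frac{(k^2+\nu)^2}{k^2+\nu+s},\qquad M_0:=M(0)=\frac{(bs-1)^2}{b}.\tag{5}$$

If $\nu\ge0$, the minimum of $L$ is $L(0)=1/b-1$. If $\nu<0$, the minimum is $-r$, attained at $k_c=\sqrt{-\nu}$.

Write $\langle\cdot\rangle$ for the mean over a period. Equation (4) is the Euler–Lagrange equation of

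$$\mathcal E(u)=\left\langle \tfrac12uLu+\tfrac14u^4-hu\right\rangle .\tag{6}$$

On constants, $\mathcal E$ equals $U(u)=\frac14u^4-\frac12(1-1/b)u^2-hu$. Differentiation shows that every steady state has the first integral

$$E=\tfrac12u'^2-\tfrac{\delta}{2}v'^2+\tfrac1{2b}(u-bv)^2-U(u).\tag{7}$$

### B. The eigenvalue problem

Perturbations $(\phi,\psi)e^{\sigma t}$ obey

$$\sigma\phi=-A\phi-\psi,\qquad (\sigma/\varepsilon+K^{-1})\psi=\phi,\qquad A=-\partial_x^2+3u^2-1.\tag{8}$$

For real $\sigma>-\varepsilon b$ this reduces to

$$(\sigma+A+K_\sigma)\phi=0,\qquad K_\sigma=(\sigma/\varepsilon+K^{-1})^{-1}.\tag{9}$$

On periodic functions, the lowest eigenvalue of the self-adjoint operator in Eq. (9) is continuous in $\sigma\geq0$ and positive for $\sigma>1$. Hence *a negative direction of $A+K$ produces a real eigenvalue $\sigma>0$, for every $\varepsilon$.*

## III. Below the threshold

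### A. Monostable kinetics

Let $b\le1$. The condition $\delta\le\delta_*$ reads $1-bs\le\sqrt{1-b}$. Since $br=(1-bs)^2-(1-b)$, it gives $L\ge0$. Testing Eq. (4) with $w=u-m$, where $m=\langle u\rangle$, yields

$$\langle wLw\rangle+\langle (u-m)(u^3-m^3)\rangle=0.$$

Thus $u$ is constant, and there are no patterns.

### B. An amplitude bound for bistable kinetics

Let $b>1$ and $\mu=\sqrt{1-1/b}$, so that $r=M_0+\mu^2$. The condition $\delta\le\delta_*$ is equivalent to

$$\nu>0,\qquad M_0\ge2\mu^2.$$

Put $u_c=\sqrt{r/3}$. Then $\mu\le u_c$ and $M_0\ge2u_c^2$. Equation (4) becomes

$$u=P\,\Phi(u),\qquad \Phi(u)=u-\frac{U'(u)}{M_0}=\frac{3u_c^2u-u^3+h}{M_0},\tag{10}$$

where $P=M_0(G+sG^2)$ and $G=(\nu-\partial_x^2)^{-1}$. The operator $P$ is positive definite, and it is convolution with a positive kernel of mass one.

**Lemma 1.** *For every $h$, every pattern satisfies $|u|<\mu$.*

*Proof.* By the symmetry $(u,h)\to(-u,-h)$, assume $h\ge0$.

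*Step 1: there are three uniform states.* Let $m_+\ge\mu$ be the largest zero of $U'$, and let $w=u-m_+$. Equation (4) gives

$$\langle wU'(u)\rangle=-\langle w(M-M_0)w\rangle<0.$$

So $U'$ is positive somewhere to the left of $m_+$. It therefore has three simple zeros, with

$$-\mu\le m_-<m_0\le0,\qquad m_+\ge\mu,\qquad h<2\mu^3/\sqrt{27}.$$

*Step 2: a first bound.* Let $c=6u_c/5$. On $[-c,c]$ we have

$$|\Phi|\le(1+27^{-1/2})u_c<c,\qquad \Phi'>-1 .$$

Let $\bar u$ be $u$ truncated to $[-c,c]$, and put $N=\Phi(\bar u)-\Phi(u)$. Since $\Phi$ decreases outside $[-c,c]$, the function $N$ vanishes where $|u|\le c$ and has the sign of $u$ elsewhere. Multiplying $u+PN=P\Phi(\bar u)$ by $N$ gives

$$\langle |N|(|u|-c)\rangle+\langle NPN\rangle\le0.$$

Hence $N=0$, that is, $|u|\le c$.

*Step 3: locating the extrema.* Let $Y=\nu G\Phi(u)$. Then

$$Y''=\nu\big(Y-\Phi(u)\big),\qquad u=\frac{\nu}{\nu+s}(1+sG)Y,\qquad Y=\frac{b(su-v)}{bs-1}.$$

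The middle identity expresses $u$ as an average of $Y$. So $Y$ is nonconstant, and its minimum $Y_0$ and maximum $Y_1$ satisfy $Y_0<u<Y_1$ everywhere. Let $u_0,u_1$ be the values of $u$ at points where these extrema are attained. The sign of $Y''$ gives

$$\Phi(u_0)\le Y_0<u_0,\qquad u_1<Y_1\le\Phi(u_1).\tag{11}$$

In particular $U'(u_0)>0>U'(u_1)$. If $u_1\le u_0$, then

$$\Phi(u_1)-\Phi(u_0)\ge Y_1-Y_0>u_0-u_1,$$

which contradicts $\Phi'>-1$. Thus $u_0<u_1$, and the sign pattern of $U'$ forces

$$m_-<u_0<m_0<u_1<m_+ .$$

Since $\Phi$ increases on $[-\mu,\mu]$, we obtain $Y_0\ge\Phi(u_0)\geq\Phi(m_-)=m_-\ge-\mu$.

*Step 4: using the first integral.* Where $Y'=0$ we have $u'^2=\delta v'^2$, and Eq. (7) reduces to

$$E=\tfrac12M_0(Y-u)^2-U(u).$$

By Eq. (11), $E\le J(u_0)$, where $J=U'^2/(2M_0)-U$. On $[m_-,m_0]$ we have $J'=-U'\Phi'\le0$, so $E\le-U(m_-)$. At the maximum of $Y$ it follows that

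$$0<\tfrac12M_0(Y_1-u_1)^2\le U(u_1)-U(m_-).$$

Because $h\geq0$, we have $U(y)-U(m_-)\le\frac14(y^2-\mu^2)^2$ for all $y\ge m_-$. In particular $U(\mu)\le U(m_-)$. As $U$ decreases on $[\mu,m_+]$, this forces $u_1<\mu$. Finally,

$$Y_1-u_1\le\frac{(\mu-u_1)(\mu+u_1)}{\sqrt{2M_0}}\le\mu-u_1 .$$

Hence $-\mu\le Y_0<u<Y_1\le\mu$. ∎

### C. Instability of all patterns

By Lemma 1, $W=\Phi'(u)$ is positive. Differentiating Eq. (10) gives $u'=P(Wu')$. On periodic functions, $W^{1/2}PW^{1/2}$ is therefore a compact self-adjoint operator with a positive kernel and a sign-changing eigenfunction of eigenvalue 1.

By the Perron–Frobenius theorem, its top eigenvalue $\lambda$ exceeds 1 and has a positive eigenfunction $W^{1/2}\phi$, unique up to a factor. Since $A+K=M-M_0W$,

$$\langle\phi(A+K)\phi\rangle=M_0(\lambda^{-1}-1)\langle W\phi^2\rangle<0 .$$

Section II B now gives a positive eigenvalue.

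A Neumann steady state extends to an even pattern. Then $\phi$ is even by uniqueness, and the argument of Sec. II B applies within the even functions. This proves part 1.

## IV. Patterns as closed curves in the plane

### A. A magnetic formulation

Put $B=b^{-1/2}$, $\kappa=s\sqrt b$ and $X=(u,q)$, and define

$$\mathcal L=\tfrac12|X'|^2+V(X)-Buq',\qquad V=U(u)+\tfrac12\kappa^2q^2 .$$

Equivalently,

$$\mathcal L=\tfrac12u'^2+\tfrac14u^4-\tfrac12u^2-hu+\tfrac12(q'-Bu)^2+\tfrac12\kappa^2q^2 .$$

A Fourier transform shows that

$$\min_q\int\big[(q'-Bu)^2+\kappa^2q^2\big]=\int uKu.\tag{12}$$

With $v=B(Bu-q')$, the Euler–Lagrange equations of $\mathcal L$ are the stationary FHN equations, and $v'=-B\kappa^2q$. The conserved quantity $\frac12|X'|^2-V$ is the first integral (7).

Fix $E>E_0:=-\min U$ and let $\rho=\sqrt{2(V+E)}>0$. Then

$$\mathcal L+E=\big(\rho|X'|-Buq'\big)+\tfrac12\big(|X'|-\rho\big)^2.\tag{13}$$

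Along the counterclockwise boundary of a region $\Omega$, the first term integrates to

$$F_E(\Omega)=\int_{\partial\Omega}\rho\,d\ell-B|\Omega| .$$

Let $n$ be the outward normal and $\chi$ the curvature, positive for discs. The critical curves of $F_E$ satisfy

$$H:=\rho\chi+\partial_n\rho=B .$$

Traversed at speed $|X'|=\rho$, such a curve solves the Euler–Lagrange equations. Thus *every closed curve with $H=B$ is a pattern*. Its $u$ component is nonconstant, because a constant $u$ forces $q=0$.

### B. Minimizing regions

Let $\mathcal P$ be the set of $(a,b,\delta)$ for which, at some $E>E_0$, one of the following holds:

- **(A)** $F_E(\Omega_1)<0$ for some bounded polygon $\Omega_1$.
- **(B)** There is a *barrier*: a nonempty bounded smooth open set $\Omega_0$ with $H<B$ on its boundary.

Both conditions are open in $(a,b,\delta,E)$.

**Lemma 2.** *Under (A) or (B), there is a nonempty bounded smooth region $\Omega_E$ that minimizes $F_E$ among all small deformations.*

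*Proof.* We first find arbitrarily large ellipses $D$ with $H>B$ on $\partial D$. Take

$$(u,q)=(R\cos t,\ NR\sin t),\qquad \chi=\frac{N}{R(\sin^2t+N^2\cos^2t)^{3/2}},$$

with $N\ge2$ fixed so that $\kappa N^2>12B$, and let $R\to\infty$.

- Where $|\cos t|\le1/N$, we have $\chi\geq N/(3R)$ and $\rho\ge\kappa NR/2$, so $\rho\chi>2B$.
- Elsewhere $\chi\ge1/(N^2R)$ and $\rho\ge R^2/(2N^2)$, so $\rho\chi\to\infty$.

Moreover $\nabla V\cdot n$ is bounded below, so $\partial_n\rho\ge-o(1)$. Hence $H>B$ for large $R$.

Choose $D$ containing $\overline{\Omega}_1$ or $\overline{\Omega}_0$, and put $\Omega_0=\emptyset$ in case (A). Minimize $F_E$ over sets of finite perimeter with $\Omega_0\subset\Omega\subset D$. A minimizer $\Omega_E$ exists by compactness and lower semicontinuity. It is nonempty in both cases.

Next we show that neither constraint is active. Let $\Omega_0^t$ be the $t$-neighborhood of $\Omega_0$, and extend $n$ as the gradient of the signed distance. For small $t$ we have $\operatorname{div}(\rho n)<B$ on $\Omega_0^t\setminus\Omega_0$. For almost every such $t$, the divergence theorem gives

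$$F_E(\Omega_E\cup\Omega_0^t)-F_E(\Omega_E)\le\int_{\Omega_0^t\setminus\Omega_E}\big(\operatorname{div}(\rho n)-B\big).$$

Minimality forces $\Omega_0^t\subset\Omega_E$ up to a null set. The same argument with inner parallel sets of $D$ keeps $\Omega_E$ away from $\partial D$.

Since $\rho$ is smooth and positive, the perimeter of $\Omega_E$ in a small disc of radius $R$ exceeds that of any local competitor by at most $CR^2$. A planar set with this property has a $C^1$ embedded boundary [14]. The equation $H=B$ then makes the boundary smooth. ∎

Each of the finitely many components of $\partial\Omega_E$ is a pattern.

To count wavelengths, let $E$ vary in a small interval with $\Omega_0$ and $D$ fixed. Put

$$T_e(\Omega)=\partial_eF_e(\Omega)=\int_{\partial\Omega}\frac{d\ell}{\sqrt{2(V+e)}}.$$

For $E<E'$, minimality of both regions gives

$$\int_E^{E'}T_e(\Omega_{E'})\,de\le\int_E^{E'}T_e(\Omega_E)\,de.$$

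Since $T_e$ strictly decreases in $e$, it follows that $T_{E'}(\Omega_{E'})<T_E(\Omega_E)$. But $T_E(\Omega_E)$ is the sum of the wavelengths of the components. These finite sums take uncountably many values, so uncountably many wavelengths occur.

### C. When uniform states do not minimize the energy

Suppose a smooth periodic $u$ has $\mathcal E(u)<\min U$. Choose $q$ optimally in Eq. (12), and take $E_0<E<-\mathcal E(u)$. By Eq. (13), the closed curve $X$ satisfies

$$\oint(\rho\,d\ell-Bu\,dq)<0.$$

Approximate $X$ by a polygon in general position, and split it at its crossings into simple loops. The integral is additive, so it is negative on one loop. That loop must be counterclockwise, and its interior satisfies (A).

This applies whenever a global minimizer $m$ of $U$ has $L(k)+3m^2<0$ for some $k$: take $u=m+z\cos kx$ with $z$ small. In particular, for $b\le1$ and $\delta>\delta_*$ we have $\nu<0<r$. At $a=0$ the minimizer is $m=0$ and $L(k_c)<0$, so $(0,b,\delta)\in\mathcal P$.

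### D. A barrier for bistable kinetics

Let $b>1$, $a=0$ and $\alpha=\sqrt2\,\mu$. By Eq. (2),

$$\delta>\delta_*(b)\iff\kappa<\alpha+B.\tag{14}$$

We construct a dumbbell-shaped barrier under this condition.

At $E=E_0$, the weight $\rho$ vanishes only at $(\pm\mu,0)$. In polar coordinates $(R,\vartheta)$ about $(\mu,0)$,

$$\rho=Rg+O(R^2),\qquad \nabla\rho=g\,e_R+g'e_\vartheta+O(R),\qquad g^2=\alpha^2\cos^2\vartheta+\kappa^2\sin^2\vartheta .$$

The Cauchy–Schwarz inequality gives $g\ge(\alpha+\kappa)|\sin\vartheta\cos\vartheta|$. On $[\pi/2,\pi]$, Eq. (14) therefore yields

$$-g'=\frac{(\kappa^2-\alpha^2)|\sin\vartheta\cos\vartheta|}{g}\le\max\{\kappa-\alpha,0\}<B.\tag{15}$$

Choose a smooth nondecreasing function $\Theta$ equal to $\pi/2$ on $(-\infty,-1]$ and to $\pi$ on $[0,\infty)$. For small $\omega,R_1>0$, consider the arc

$$\vartheta=\Theta\big(\omega\log(R/R_1)\big),\qquad 0<R\le\mu .$$

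It leaves $(\mu,0)$ vertically, bends to the left, and then follows the $u$ axis to the origin. Let $n$ be its right-hand normal.

On the bent part, $n=-e_\vartheta+O(\omega)$ and $\chi=O(\omega/R)$. Hence

$$H=-g'+O(\omega)+O(R_1)<B$$

once $\omega$ and $R_1$ are fixed small enough. This part is compact and avoids the zeros of $\rho$, so the inequality persists for $E$ slightly above $E_0$. Fix such an $E$. On the straight parts, which lie in $u=\mu$ and $q=0$, we have $\chi=\partial_nV=0$ and so $H=0$.

Reflection in $u\to-u$ completes a smooth simple arc from $(\mu,0)$ to $(-\mu,0)$. Shift it slightly upward, join its ends to the $u$ axis by vertical segments, and reflect in $q\to-q$. The result is a smooth Jordan curve on which $H<B$. Thus (B) holds, and $(0,b,\delta)\in\mathcal P$.

## V. Stability on the whole line

### A. The second variation

Let $X(x)$ be a component of $\partial\Omega_E$, with period $T$, extended to all $x\in\mathbb R$. Write a compactly supported variation as

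$$(\phi,\zeta)=\theta X'+\eta n.$$

The integral of the first term in Eq. (13) is invariant under reparametrization, and $X$ is a critical curve. Its second variation therefore depends only on $\eta$, and has the form

$$Q(\eta)=\int(\eta'^2+p\,\eta^2)\,dx$$

with a $T$-periodic coefficient $p$.

By Lemma 2, the lowest periodic eigenvalue $j_0$ of $-\partial_x^2+p$ is nonnegative. Let $\eta_0>0$ be its eigenfunction. On the whole line,

$$Q(\eta)=\int\Big[\eta_0^2\big((\eta/\eta_0)'\big)^2+j_0\eta^2\Big]\ge j_0\|\eta\|^2 .$$

The first variation of $|X'|-\rho$ is $\rho\theta'+\beta\eta$, where $\beta=\rho\chi-\partial_n\rho$. The second variation of Eq. (13) is thus

$$\int\big[\phi A\phi+(\zeta'-B\phi)^2+\kappa^2\zeta^2\big]=Q(\eta)+\int(\rho\theta'+\beta\eta)^2.\tag{16}$$

Minimizing over $\zeta$ with Eq. (12), we obtain

$$A+K\ge0\quad\text{on }L^2(\mathbb R).\tag{17}$$

### B. Excluding temporal instabilities

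We first show that $A\ge-\Lambda$. The bound $A\ge-1$ is immediate. For the other bound, apply Eq. (17) to $e^{ikx}\phi$, with $\phi$ real and $\|\phi\|=1$:

$$0\le(\phi,A\phi)+k^2+\int\frac{|\hat\phi(\xi)|^2}{b+\delta(\xi+k)^2}\,d\xi .$$

Average over $|k|\le y$. The average of $1/(b+\delta(\xi+k)^2)$ is largest at $\xi=0$, which gives the bracket in Eq. (3).

The spectrum on $L^2(\mathbb R)^2$ is the union of the Bloch eigenvalues of Eq. (8). Both operator bounds hold on each Bloch space. For any Bloch eigenfunction,

$$\sigma\|\phi\|^2+\frac{\bar\sigma}{\varepsilon}\|\psi\|^2+(\phi,A\phi)+(\psi,K^{-1}\psi)=0.\tag{18}$$

Assume $\varepsilon b>\Lambda$ and $\operatorname{Re}\sigma\ge0$. The real part of Eq. (18) gives $b\|\psi\|^2\le\Lambda\|\phi\|^2$, so

$$\|\psi\|^2<\varepsilon\|\phi\|^2.\tag{19}$$

The imaginary part then shows that $\sigma$ is real.

Suppose $\sigma>0$. Equation (9) gives $(\phi,K_\sigma\phi)\le\Lambda\|\phi\|^2$. Also $K-K_\sigma\le\frac{\sigma}{\varepsilon b}K_\sigma$. Therefore

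$$(\phi,(A+K)\phi)=-\sigma\|\phi\|^2+(\phi,(K-K_\sigma)\phi)\le-\sigma\Big(1-\frac{\Lambda}{\varepsilon b}\Big)\|\phi\|^2<0,\tag{20}$$

contradicting Eq. (17). This proves part 2.

### C. Diffusive stability

**Patterns with $j_0>0$ are diffusively stable.** By the Bloch transform, Eq. (16) also holds over one period for Bloch functions with exponent $|\xi|\le\pi/T$. If $j_0>0$, its right side is at least $c(\|\eta\|^2+\|\theta'\|^2)$. Since $\|\theta'\|\ge|\xi|\,\|\theta\|$, we get $A+K\ge c'\xi^2$. At $\xi=0$ the kernel is spanned by $u'$.

The adjoint null vector is $(u',-v'/\varepsilon)$. By Eq. (19) it is not orthogonal to $(u',v')$, so the zero eigenvalue is algebraically simple.

For small $\xi$, the eigenvalue near zero still satisfies Eq. (19), and so is real by Eq. (18). The equality in Eq. (20) gives $c'\xi^2\le C|\sigma|$, hence $\sigma\le-c''\xi^2$. All remaining eigenvalues stay a fixed distance to the left of the imaginary axis, by sectoriality and compactness in $\xi$.

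**The condition $j_0>0$ holds on an open dense set.** Openness follows from the implicit function theorem for $H=B$.

For density, replace $B$ by $tB$ in $F_E$, keeping $V,E,\Omega_0,D$ fixed. Lemma 2 still applies for $t$ near 1. The minimum value $f(t)$ is concave, so it is twice differentiable at almost every $t$.

Suppose $j_0=0$ on a component at such a $t$. Displace that component by $z\eta_0n$. The functional changes by $O(|z|^3)$, and the area changes by $cz+O(z^2)$ with $c>0$. Taking $z=\operatorname{sgn}(e)|e|^{2/3}$ gives

$$f(t+e)\le f(t)-eB|\Omega_E|-cB|e|^{5/3}+O(e^2)$$

for both signs of $e$. This contradicts twice differentiability, so $j_0>0$ for almost every $t$.

Finally, let $\gamma^2=1+(t^2-1)B^2$. The scaling $X=\gamma\tilde X$, $x=\tilde x/\gamma$ turns the modified Lagrangian into the FHN Lagrangian with parameters

$$(\tilde B,\tilde\kappa,\tilde h)=(tB/\gamma,\ \kappa/\gamma,\ h/\gamma^3).$$

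These converge to $(B,\kappa,h)$ as $t\to1$. This proves part 3.

## VI. The Turing branch

### A. Connection of the two Turing points

Assume $\nu<0<r$. The Turing points $\mathrm T_\pm$ are the uniform states $u=\pm\sqrt{r/3}$.

**Proposition.** *In the closure of the set of even patterns of period $2\pi/k_c$, with $a$ free, $\mathrm T_+$ and $\mathrm T_-$ lie in the same connected component.*

*Proof.* Write $u=m+w$ with $\langle w\rangle=0$, and use $m$ as the parameter. If $\Pi$ removes the mean, Eq. (4) becomes the compact fixed-point problem

$$w=(L+2)^{-1}\big[2w-\Pi(m+w)^3\big],$$

with $h=L(0)m+\langle u^3\rangle$. Testing with $w$ gives

$$\langle w'^2\rangle+\big\langle w^2\max\{\tfrac34m^2,\tfrac14w^2\}\big\rangle\le\langle w^2\rangle .$$

Hence the solutions with $w\ne0$ form a bounded set.

Harmonic $j$ crosses criticality at $m=\pm\sqrt{-L(jk_c)/3}$ when $L(jk_c)<0$. Let $N_j\in\{0,1,2\}$ count how many of these points lie in the component of $\mathrm T_+$. Only finitely many $N_j$ are nonzero, and $N_1\ge1$.

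By Rabinowitz's degree argument [16], a bounded component contains an even number of trivial solutions at which the Leray–Schauder index changes sign. Apply this in the invariant subspace of period $2\pi/(dk_c)$. It shows that $\sum_{d\mid j}N_j$ is even for every $d\geq1$. Downward induction makes each $N_j$ even, so $N_1=2$. ∎

The direction of bifurcation follows from the usual expansion about the uniform state $m$ at fixed $h$:

$$u=m+z\cos k_cx-\tfrac32mz^2\Big[\frac1{M_0}+\frac{\cos2k_cx}{M(2k_c)}\Big]+O(z^3).$$

The solvability condition is

$$3m^2-r=\tfrac34z^2\Big[\frac{4r}{M_0}+\frac{2r}{M(2k_c)}-1\Big]+O(z^4).\tag{21}$$

The bifurcation is subcritical when the last bracket is positive.

### B. The simulated parameters

The pattern simulations in [1] use $(b,\varepsilon,D_u,D_v)=(1.26,0.5,1,5)$. Then $\delta=10$, $\mu^2\approx0.2063$, $r\approx0.4935$ and $M_0\approx0.2872$. The Turing points lie at $|a|\approx0.0214$.

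**Subcriticality.** We have $4r/M_0>6$, so both bifurcations are subcritical by Eq. (21).

**Time scales.** Taking $y=2/3$ in Eq. (3) gives $\Lambda<0.61<\varepsilon b=0.63$. The classical condition $\varepsilon b^2>1$ used in [7] fails here.

**Coexistence.** The profile $u=\sqrt{4r/3}\cos k_cx$ has $\mathcal E=-r^2/6<-0.040$. For $|a|\le0.07$ we have $|hu|\le u^2/20+5/324$, and so

$$\min U\ge-\tfrac14(\mu^2+0.1)^2-\tfrac5{324}>-0.039 .$$

Stable patterns therefore exist for every $|a|\le0.07$. The uniform state minimizing $U$ is also linearly stable there, because $3m^2\ge3\mu^2>\max\{r,1-\varepsilon b\}$.

## VII. Conclusions

The existence of stable periodic patterns in the one-dimensional FHN model is governed by the threshold (2). For $b\le1$ it is the Turing threshold. For $b>1$ it is smaller than the Turing threshold $\delta=b^2$ by the factor $(1+\sqrt{2(b-1)})^2$.

Consequently, $D_v>D_u$ is needed for a Turing instability but not for stable patterns. For example, at $b=3$ and any $\varepsilon>1/9$, stable patterns exist for some $a$ exactly when $D_v>\varepsilon D_u$.

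At the parameters simulated in [1], we have also proved subcriticality, the connection of $\mathrm T_+$ to $\mathrm T_-$, and the coexistence of stable patterns with a stable uniform state.

## VIII. Discussion

**Time scale separation.** Part 2 needs some condition on $\varepsilon$. Every pattern satisfies $\langle u'Au'\rangle=-\langle u'Ku'\rangle<0$, and $K_\sigma\le\varepsilon/\sigma$. By Eq. (9), each pattern therefore becomes unstable as $\varepsilon\to0$ at fixed $\delta$. We do not claim that $\Lambda$ is optimal.

**Nonlinear stability.** Our stability statements are spectral. Diffusive stability is the spectral hypothesis of the nonlinear theory of periodic waves [15], and part 3 supplies it on an open dense set of parameters.

**Shape of the branch.** The connection in Sec. VI may pass through higher harmonics. We have not counted its folds or shown that it contains the stable patterns of Sec. IV, whose wavelength need not be $2\pi/k_c$. The full range of $a$ that supports stable patterns also remains to be determined.

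**Higher dimensions.** Both the first integral in Lemma 1 and the planar curves of Sec. IV rely on one space dimension. Whether $\delta_*$ remains the threshold for spots and hexagons is not settled here.
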